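\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Optimal chain conditions in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez Abell\'an proved that every free Banach lattice $\FBL[E]$ satisfies the $\sigma$-bounded chain condition, and asked whether stronger chain conditions always hold. We show that, for infinite-dimensional $E$, the disjointness graph of $\FBL[E]$ is homomorphically equivalent to that of the free Boolean algebra on $\dens E$ generators. In particular, $\FBL[E]$ is $\sigma$-linked exactly when $\dens E\le\mathfrak c$. We also prove an $n$-ary strengthening of the $\sigma$-bounded chain condition, with polynomial bounds, and Knaster's property $K_n$ for every $n$. Examples mark the limits of both results.
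\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach space. Let $C_{ph}(B_{E^*})$ be the lattice of positively homogeneous functions on $E^*$ that are weak$^*$-continuous on bounded sets. For $x\in E$ put $\delta_x(y)=y(x)$. By a \emph{lattice over $E$} we mean a vector sublattice of $C_{ph}(B_{E^*})$ containing every $\delta_x$. The free Banach lattice $\FBL[E]$ is an example, and in it $\|\delta_x\|=\|x\|$ \cite{ART}. The free $p$-convex Banach lattices are also examples (see \cite[Section 2]{PT}).

Write $X^+$ for the set of \emph{nonzero} positive elements of $X$. A subfamily of $X^+$ is \emph{$n$-linked} if any $n$ or fewer of its members have nonzero meet. It is \emph{linked} if it is $2$-linked, and \emph{centred} if it is $n$-linked for all $n$. We say that $X$
\begin{itemize}
\item is \emph{$\sigma$-$n$-linked} if $X^+$ is a countable union of $n$-linked families;
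\item has \emph{property $K_n$} (respectively, \emph{precaliber $\omega_1$}) if every uncountable subfamily of $X^+$ has an uncountable $n$-linked (respectively, centred) subfamily;
\item satisfies the \emph{$\sigma$-bounded chain condition} if $X^+=\bigcup_{m\ge2}\cF_m$, where $\cF_m$ contains no $m$ pairwise disjoint elements.
\end{itemize}

\subsection*{Previous results}
De Pagter and Wickstead \cite{dPW} proved that $\FBL[\ell_1(\Gamma)]$ satisfies the countable chain condition (ccc). Avil\'es, Plebanek and Rodr\'iguez Abell\'an \cite{APR} proved that $C_{ph}(B_{E^*})$ and $\FBL[E]$ always satisfy the $\sigma$-bounded chain condition, and hence $K_2$. They asked whether natural stronger chain conditions hold for every $E$. To my knowledge their theorem is still the best general result; it is the one used in the recent paper \cite{PT}.

There is a parallel theory for $\sigma$-compact groups, which include $E^*$ with the bounded weak$^*$ topology. Such groups are ccc by a theorem of Tkachenko \cite{Tk}. Shakhmatov \cite{Sh} showed that ZFC does not decide whether they all have precaliber $\omega_1$. See also \cite{To93}.

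\subsection*{New results}
Let $\Fn(\kappa)$ be the set of finite partial functions from $\kappa$ to $\{0,1\}$. Two partial functions are \emph{compatible} if their union is a function.

\begin{main}\label{A}
Let $E$ be infinite-dimensional, let $\kappa=\dens E$, and let $X$ be a lattice over $E$. There are maps $\pi:X^+\to\Fn(\kappa)$ and $\theta:\Fn(\kappa)\to X^+$ such that
\begin{align*}
f\wedge g=0&\implies \pi(f),\pi(g)\text{ are incompatible},\\
p,q\text{ are incompatible}&\implies\theta(p)\wedge\theta(q)=0.
\end{align*}
Consequently:
\begin{enumerate}[\rm(a)]
\item $X^+=\bigcup_{m<\omega}\cF_m$, where every finite $\cG\subseteq\cF_m$ has a linked subfamily of size at least $2^{-m}|\cG|$.
\item For an infinite cardinal $\lambda$, the set $X^+$ is a union of $\lambda$ linked families if and only if $\kappa\le2^\lambda$.
\end{enumerate}
If there is a bounded linear injection of $E$ into some $c_0(\Gamma)$, then for each $n\ge2$ both {\rm(a)} and {\rm(b)} hold with ``$n$-linked'' in place of ``linked''.
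\end{main}

The set $\Fn(\kappa)$ is dense in the free Boolean algebra on $\kappa$ generators. So the disjointness graphs of $X$ and of that algebra admit graph homomorphisms into each other. In this sense Theorem~\ref{A} is optimal for pairs: a property that pulls back along graph homomorphisms holds for one graph exactly when it holds for the other. Part (a) alone implies the theorem of \cite{APR}, since disjoint subfamilies of $\cF_m$ have size at most $2^m$.

The next theorem treats meets of more than two elements, with no hypothesis on $E$.

\begin{main}\label{B}
Let $X$ be a lattice over any Banach space $E$, and let $n\ge2$. There are a decomposition $X^+=\bigcup_{m<\omega}\cF_m$ and integers $d_m$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For every integer $k\ge2$, every subfamily of $\cF_m$ of size at least $k^{d_m}$ has an $n$-linked subfamily of size $k$.
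\item For every infinite regular cardinal $\lambda$, every subfamily of $\cF_m$ of size $\lambda$ has an $n$-linked subfamily of size $\lambda$.
\end{enumerate}
In particular, $\FBL[E]$ and $C_{ph}(B_{E^*})$ have property $K_n$ for all $n$.
\end{main}

The theorem of \cite{APR} is the case $n=k=2$ of (a). Finally, we show that three natural further strengthenings cannot be proved.

\begin{main}\label{C}\leavevmode
\begin{enumerate}[\rm(a)]
\item Whenever $\FBL[c_0(\omega_1)]^+=\bigcup_{m\ge1}\cF_m$, there are $m,n$ and an infinite subfamily of $\cF_m$ in which any $n$ distinct members have meet zero. Thus the decomposition in Theorem~\ref{B} must depend on $n$. Moreover, the Boolean algebra of bands of $\FBL[c_0(\omega_1)]$ carries no strictly positive finitely additive probability measure.
\item The statement ``every $\FBL[E]$ has precaliber $\omega_1$'' is independent of ZFC.
\item In a ccc forcing extension there is a Banach space $E$ of density $\omega_1$ such that $\FBL[E]$ is $\sigma$-linked but not $\sigma$-$3$-linked. Thus Theorem~\ref{A}{\rm(b)} cannot be extended in ZFC to triples for arbitrary $E$.
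\end{enumerate}
\end{main}

The proof in \cite{APR} works inside a fixed dual ball. We work on all of $E^*$, where a vanishing meet yields an \emph{exact} linear relation between points of compact subsets of $E$.

\section{A duality lemma}

The Banach--Dieudonn\'e theorem \cite[IV.6.3]{Sch} says that the finest topology on $E^*$ agreeing with the weak$^*$ topology on bounded sets is the topology of uniform convergence on norm-compact subsets of $E$. For $f\in C_{ph}(B_{E^*})^+$, the set $\{f>0\}$ is a nonempty cone which is open in this topology. Also, the closed absolutely convex hull of a compact subset of $E$ is compact. We may therefore fix $y_f\in B_{E^*}$ and a nonempty, compact, absolutely convex set $C_f\subseteq E$ such that, for $y\in E^*$,
\begin{equation}\label{nbhd}
\sup_{z\in C_f}|y(z)-y_f(z)|\le1\implies f(y)>0.
\end{equation}

\begin{lem}\label{dual}
If $f_1\wedge\dots\wedge f_l=0$, then there are $u_j\in C_{f_j}$ such that
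\[
\sum_{j=1}^l u_j=0\qquad\text{and}\qquad\sum_{j=1}^l y_{f_j}(u_j)\ge1.
\]
\end{lem}

\begin{proof}
Let $K$ be the disjoint topological sum of $C_{f_1},\dots,C_{f_l}$. Each $y\in E^*$ defines an element of $C(K)$ by restriction to each summand. Let $Y$ be the subspace of these elements. Let $h\in C(K)$ equal $y_{f_j}$ on the $j$th summand. By \eqref{nbhd}, $\operatorname{dist}(h,Y)\ge1$.

The Hahn--Banach and Riesz theorems give a signed measure $\mu$ on $K$ of norm one which annihilates $Y$ and satisfies $\int h\,d\mu\ge1$. Let $u_j$ be the Bochner integral $\int z\,d\mu(z)$ over the $j$th summand. It belongs to $C_{f_j}$, since that set is closed and absolutely convex. Every $y\in E^*$ vanishes on $\sum_j u_j$, and $\sum_j y_{f_j}(u_j)=\int h\,d\mu$.
\end{proof}

\section{Proof of Theorem \ref{A}}

It suffices to let $\pi(f)$ be a finite partial function from a fixed set $\Lambda$ of size at most $\kappa$ to a fixed countable set. Indeed, identify the countable set with $\omega$, and replace each assignment $v\mapsto j$ by
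\[
(v,0)\mapsto0,\quad\dots,\quad(v,j-1)\mapsto0,\quad(v,j)\mapsto1.
\]
This preserves compatibility and incompatibility, and $|\Lambda\times\omega|\le\kappa$.

\subsection*{The map $\pi$}
Metric spaces are paracompact by Stone's theorem \cite[4.4.1]{Eng}. So $E$ has a locally finite cover $\Lambda$ by nonempty open sets of diameter at most $1/4$. Each point of a dense set lies in finitely many members of $\Lambda$, and hence $|\Lambda|\le\kappa$. Choose $x_V\in V$ for each $V\in\Lambda$. Define
\[
\pi(f)(V)=\lfloor4y_f(x_V)\rfloor\qquad(V\in\Lambda,\ V\cap C_f\ne\emptyset).
\]
The domain of $\pi(f)$ is finite because $C_f$ is compact.

Suppose that $f\wedge g=0$. By Lemma~\ref{dual} and the symmetry of $C_g$, there is $u\in C_f\cap C_g$ with $y_f(u)-y_g(u)\ge1$. Take $V\in\Lambda$ containing $u$. Then $y_f(x_V)-y_g(x_V)\ge1/2$. So $\pi(f)$ and $\pi(g)$ are both defined at $V$, and they differ there.

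\subsection*{The map $\theta$}
Choose linearly independent vectors $(x_\xi)_{\xi\le\kappa}$ in $E$, and put
\[
\theta(p)=\delta_{x_\kappa}^+\wedge\bigwedge_{\xi\in\operatorname{dom}p}\bigl((-1)^{p(\xi)}\delta_{x_\xi}\bigr)^+.
\]
This is nonzero, since a functional can take arbitrary values on finitely many independent vectors. Incompatible $p$ and $q$ have disjoint images.

\subsection*{Parts (a) and (b)}
For $\sigma\in\{0,1\}^\kappa$, the family $L_\sigma=\{f:\pi(f)\subseteq\sigma\}$ is linked. Put $\cF_m=\{f:|\operatorname{dom}\pi(f)|=m\}$. If $\cG\subseteq\cF_m$ is finite and $\sigma$ is chosen by independent fair coin tosses, then the expectation of $|\cG\cap L_\sigma|$ is $2^{-m}|\cG|$. This proves (a).

If $\kappa\le2^\lambda$, then $\{0,1\}^\kappa$ has a dense subset of size at most $\lambda$, by the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}. The corresponding families $L_\sigma$ cover $X^+$.

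Conversely, let $X^+=\bigcup_{i<\lambda}L_i$ with each $L_i$ linked. The members of $\theta^{-1}(L_i)$ are pairwise compatible, so they have a common extension $\sigma_i\in\{0,1\}^\kappa$. For $\xi\ne\eta$, some $\sigma_i$ extends $\{(\xi,0),(\eta,1)\}$. Hence $\xi\mapsto(\sigma_i(\xi))_{i<\lambda}$ is injective, and $\kappa\le2^\lambda$.

\subsection*{Spaces that inject into $c_0(\Gamma)$}
Let $T:E\to c_0(\Gamma)$ be bounded and injective, and fix $n$. After discarding coordinates that vanish on $T(E)$, we have $|\Gamma|\le\kappa$.

Let $f\in X^+$. Suppose that a signed measure $\mu$ on $C_f$ annihilates $T^*a$ for every finitely supported $a\in\ell_1(\Gamma)$. Then $T(\int z\,d\mu)=0$, so $\int z\,d\mu=0$, and $\mu$ annihilates $y_f$. By Hahn--Banach, $y_f$ can be approximated uniformly on $C_f$ by such functionals $T^*a$. By \eqref{nbhd} and homogeneity, there is a finitely supported rational vector $a_f$ with
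\[
\|a_f\|_1\le1/n\qquad\text{and}\qquad f(T^*a_f)>0.
\]

On the unit ball of $\ell_1(\Gamma)$, the function $f\circ T^*$ is continuous for coordinatewise convergence. So there is a finite $D_f\subseteq\Gamma$ such that $f(T^*a)>0$ whenever $\|a\|_1\le1$ and $a|_{D_f}=a_f|_{D_f}$. Redefine $\pi(f)=a_f|_{D_f}$.

If $\pi(f_1),\dots,\pi(f_n)$ are pairwise compatible, let $a$ be their union, extended by zero. Then $\|a\|_1\le1$, so every $f_j$ is positive at $T^*a$. After coding $\pi$ into $\Fn(\kappa)$, the families $L_\sigma$ are therefore $n$-linked, and the proofs of (a) and (b) apply unchanged. \qed

\section{Proof of Theorem \ref{B}}

Fix $\rho>0$ with
\begin{equation}\label{rho}
\bigl(3^n(n+1)+2n\bigr)\rho<1.
\end{equation}
For each $f\in X^+$ choose a finite $\rho$-net $z_f^1,\dots,z_f^r$ of $C_f$, and an integer $M$ bounding the norms of these vectors. Partition $X^+$ into countably many classes according to $r$, $M$ and the integers $\lfloor y_f(z_f^s)/\rho\rfloor$, $s\le r$. We show that each class $\cF$ has the required properties. Note that
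\begin{equation}\label{values}
|y_f(z_f^s)-y_g(z_g^s)|\le\rho\qquad(f,g\in\cF,\ s\le r).
\end{equation}

For nonempty $J\subseteq\cF$ put
\[
D_s(J)=\operatorname{diam}\{z_f^s:f\in J\},\qquad D(J)=\sum_{s=1}^rD_s(J)\in[0,2rM].
\]
Call $I\subseteq J$ \emph{thin in $J$} if $I=\emptyset$ or $D(I)\le D(J)-\rho$. By the triangle inequality, for every $w\in E$ and $s\le r$ the set
\[
I_J(w,s)=\{f\in J:2\|z_f^s+w\|\le D_s(J)-\rho\}
\]
is thin in $J$.

Call a finite or transfinite sequence $(f_\xi)$ of distinct members of $J$ \emph{free in $J$} if the following holds for each $\xi>0$. Whenever $s\le r$ and $w$ is a sum of at most $n-1$ vectors from $\{z_{f_\eta}^t:\eta<\xi,\ t\le r\}$, we have $f_\xi\notin I_J(w,s)$. Repeated summands and the empty sum are allowed.

\begin{lem}\label{free}
The terms of a sequence that is free in $J$ form an $n$-linked family.
\end{lem}

\begin{proof}
Suppose that $\xi_1<\dots<\xi_l$, where $l\le n$, and that the functions $g_j=f_{\xi_j}$ have meet zero. Take $u_j\in C_{g_j}$ as in Lemma~\ref{dual}, and choose $s_j$ with $\|u_j-z_{g_j}^{s_j}\|\le\rho$. For $0\le j\le l$ let
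\[
w_j=\sum_{i\le j}z_{g_i}^{s_i}+\sum_{j<i\le l}z_{f_0}^{s_i}.
\]
Since $\sum_j u_j=0$, we have $\|w_l\|\le n\rho$.

If $\xi_j>0$, freeness applied to $w=w_j-z_{g_j}^{s_j}$ gives $D_{s_j}(J)<2\|w_j\|+\rho$. Hence
\[
\|w_{j-1}\|\le\|w_j\|+D_{s_j}(J)\le3\|w_j\|+\rho.
\]
If $\xi_j=0$, then $w_{j-1}=w_j$. In both cases $\|w_{j-1}\|+\rho/2\le3(\|w_j\|+\rho/2)$. It follows that $\|w_0\|\le3^n(n+1)\rho$. By \eqref{values} and \eqref{rho},
\[
1\le\sum_j y_{g_j}(u_j)\le\sum_j y_{g_j}(z_{g_j}^{s_j})+n\rho\le y_{f_0}(w_0)+2n\rho<1,
\]
a contradiction.
\end{proof}

\emph{Proof of (a).} Put $h=\lfloor2rM/\rho\rfloor$ and $L=r(rk)^{n-1}+k$. Start with any finite $J\subseteq\cF$ of size at least $L^{h+1}$. As long as $J$ has a thin subset of size at least $|J|/L$, replace $J$ by that subset. Each replacement lowers $D(J)$ by at least $\rho$, so there are at most $h$ replacements. We end with a set $J$ such that $|J|\ge L$ and every thin subset has size less than $|J|/L$.

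Now choose $f_0,\dots,f_{k-1}$, free in $J$, one at a time. At each step we must avoid at most $r(rk)^{n-1}$ thin sets and $k-1$ singletons. These are at most $L-1$ sets, each of size at most $|J|/L$, so a choice is possible. By Lemma~\ref{free} the resulting family is $n$-linked. Finally, $L^{h+1}\le k^d$ for all $k\ge2$, with $d$ depending only on $r$, $h$ and $n$.

\emph{Proof of (b).} Let $\cG\subseteq\cF$ have infinite regular size $\lambda$. Choose $J\subseteq\cG$ of size $\lambda$ with
\[
D(J)<\rho+\inf\{D(I):I\subseteq\cG,\ |I|=\lambda\}.
\]
Every thin subset of $J$ has size less than $\lambda$. Construct $(f_\xi)_{\xi<\lambda}$, free in $J$, by recursion. At each step we must avoid fewer than $\lambda$ sets of size less than $\lambda$, which is possible by regularity. Lemma~\ref{free} completes the proof of (b).

An uncountable subfamily of $X^+$ meets some class in an uncountable set. So (b) with $\lambda=\omega_1$ gives $K_n$. \qed

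\section{Proof of Theorem \ref{C}(a) and (b)}

Let $(e_\alpha)_{\alpha<\omega_1}$ be the unit vectors of $E=c_0(\omega_1)$. For finite $A\subseteq\omega_1$ put
\[
h_A=2^{-|A|}\sum_{\varepsilon\in\{-1,1\}^A}\bigl|\delta_{\sum_{\beta\in A}\varepsilon_\beta e_\beta}\bigr|.
\]
Then $\|h_A\|_{\FBL[E]}\le1$. Khintchine's inequality gives
\[
h_A(y)\ge\tfrac12\Bigl(\sum_{\beta\in A}y(e_\beta)^2\Bigr)^{1/2}.
\]
For $0<\alpha<\omega_1$ and a sequence $S=(S_k)_{k\ge1}$ of finite subsets of $[1,\alpha)$, define
\[
f_{\alpha,S}=\Bigl(\delta_{e_0}-2|\delta_{e_\alpha-e_0}|-\sum_{k\ge1}2^{-k}h_{S_k}\Bigr)^+\in\FBL[E].
\]
This function takes the value $1$ at $e_0^*+e_\alpha^*$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $B\subseteq S_k$ and $|B|\ge4^{k+2}$, then $f_{\alpha,S}\wedge\bigwedge_{\beta\in B}f_{\beta,S^\beta}=0$ for any choice of the sequences $S^\beta$.
\end{itemize}
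Indeed, suppose that all these functions are positive at $y$. We may normalize so that $y(e_0)=1$. Then $y(e_\beta)>1/2$ for $\beta\in B$. So $h_{S_k}(y)\ge2^k$, which forces $f_{\alpha,S}(y)=0$.

\emph{Proof of (a).} For each $\alpha>0$ there is $m=m(\alpha)$ such that every finite subset of $[1,\alpha)$ occurs as $S_m$ for some $S$ with $f_{\alpha,S}\in\cF_m$. Otherwise we could choose a counterexample $S_m$ for each $m$, and the resulting $f_{\alpha,S}$ would belong to no $\cF_m$.

Take $\alpha_0<\alpha_1<\cdots$ with the same value $m$. Choose $g_j=f_{\alpha_j,S^j}\in\cF_m$ with $S^j_m=\{\alpha_i:i<j\}$. By $(*)$, any $4^{m+2}+1$ terms of the sequence $(g_j)$ have meet zero. In particular its range is infinite, and is the required subfamily.

Suppose that $\mu$ were a strictly positive finitely additive probability measure on the algebra of bands. Let $B_f$ be the band generated by $f$, and put $\cF_m=\{f:\mu(B_f)\ge1/m\}$. Among any $mn$ members of $\cF_m$, some $n$ generate bands with nonzero intersection. Since $B_f\cap B_g=B_{f\wedge g}$, this contradicts what we have just proved. \qed

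\emph{Proof of (b).} Under $\mathrm{MA}_{\omega_1}$, every ccc partial order has precaliber $\omega_1$ \cite[Chapter II]{Kun}. So the statement is consistent.

We show that it fails for $c_0(\omega_1)$ if $\mathfrak b=\omega_1$, and in particular under CH. The use of an unbounded family follows a method of Todorcevic \cite{To89}. Fix a sequence $(g_\alpha)_{\alpha<\omega_1}$ in $\omega^\omega$ that is increasing and unbounded for eventual domination. Every uncountable subfamily is then unbounded. Also fix injections $i_\alpha:\alpha\to\omega$ such that $i_\alpha|_\beta$ and $i_\beta$ differ at only finitely many points whenever $\beta<\alpha$. These are provided by the standard construction of an Aronszajn tree \cite[II.5]{Kun}. Put $f_\alpha=f_{\alpha,S^\alpha}$, where
\[
S_k^\alpha=\{\beta\in[1,\alpha):i_\alpha(\beta)\le g_\alpha(k)\}.
\]

Let $A\subseteq[1,\omega_1)$ be uncountable, and choose $\gamma<\omega_1$ with $A\cap\gamma$ infinite. There is an uncountable $A'\subseteq A\setminus\gamma$ such that $i_\alpha|_\gamma$ is the same function $i$ for all $\alpha\in A'$. For each $k$ choose $h(k)$ such that $i(\beta)\le h(k)$ for at least $4^{k+2}$ ordinals $\beta\in A\cap\gamma$. By unboundedness, $g_\alpha(k)\ge h(k)$ for some $\alpha\in A'$ and $k\ge1$. Then $|S_k^\alpha\cap A|\ge4^{k+2}$, and $(*)$ shows that $\{f_\alpha:\alpha\in A\}$ is not centred. Since $A$ was arbitrary, the family of all $f_\alpha$ is uncountable and has no uncountable centred subfamily. \qed

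\section{Proof of Theorem \ref{C}(c)}

We add the space by forcing with finite conditions. For other Banach spaces obtained in this general way, see \cite{LAT}.

\subsection*{The forcing}
A \emph{node} is a nonempty, finite, strictly increasing sequence $s=(s_1,\dots,s_k)$ of countable ordinals. Write $|s|=k$, write $s|j$ for the initial segment of length $j$, and put $s^-=s|(k-1)$.

A \emph{system} is a pair $(N,H)$. Here $N$ is a set of nodes closed under nonempty initial segments, and $H$ is a set of ordered triples of nodes from $N$, the three nodes of a triple having equal length. A \emph{profile} for $(N,H)$ is a map $\varphi=(\varphi_1,\varphi_2,\varphi_3):N\to\mathbb R^3$ such that, with the convention $\varphi(\emptyset)=0$,
\begin{align}
\|\varphi(s)-\varphi(s^-)\|_\infty&\le2^{-|s|}&&(s\in N),\label{step}\\
|\varphi_1(s^1)+\varphi_2(s^2)+\varphi_3(s^3)|&\le2^{-|s^1|}&&((s^1,s^2,s^3)\in H).\label{edge}
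\end{align}
Profiles take values in $[-1,1]^3$. Write $\Sigma\varphi=\varphi_1+\varphi_2+\varphi_3$. Say that $\varphi$ \emph{vanishes below $\beta$} if $\varphi(s)=0$ whenever $\max s<\beta$.

Let $\PP$ consist of the finite systems with the following two properties.
\begin{enumerate}[(P1)]
\item For each node $(\alpha)\in N$ of length one, some profile $\varphi$ vanishing below $\alpha$ satisfies $\Sigma\varphi(s)=1/2$ when $s_1=\alpha$, and $\Sigma\varphi(s)=0$ otherwise.
\item For each $s\in N$, $0\le j<|s|$ and $i\in\{1,2,3\}$, some profile $\varphi$ vanishing below $s_{j+1}$ satisfies $\Sigma\varphi\equiv0$ and $\varphi_i(s)=2^{-j}-2^{-|s|}$.
\end{enumerate}
We call these profiles \emph{witnesses}. A condition is extended by enlarging $N$ and $H$.

\begin{lem}\label{dense}
Every condition has an extension containing any given node.
\end{lem}

\begin{proof}
It suffices to add a node $s\notin N$ with $s^-\in N\cup\{\emptyset\}$, leaving $H$ unchanged. The old witnesses extend by $\varphi(s)=\varphi(s^-)$.

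For (P2) at $(s,j,i)$, start with the witness for $(s^-,j,i)$ if $j<|s|-1$, and with zero if $j=|s|-1$. Obtain $\varphi(s)$ from $\varphi(s^-)$ by adding $2^{-|s|}$ to coordinate $i$ and subtracting $2^{-|s|}$ from another coordinate. If $|s|=1$, the new instance of (P1) is witnessed by the function equal to $(1/2,0,0)$ at $s$ and to zero elsewhere.
\end{proof}

Let $O(p)$ be the finite set of ordinals occurring in a condition $p$. Call three conditions $p^a=(N^a,H^a)$, $a=1,2,3$, \emph{copies over $R$} if
\begin{itemize}
\item the sets $O(p^a)$ have pairwise intersection $R$;
\item $R$ is an initial segment of each $O(p^a)$;
\item the increasing bijection $O(p^a)\to O(p^b)$ exists and carries $p^a$ to $p^b$.
\end{itemize}
Nodes $s^1,s^2,s^3$ of length $k$ are \emph{interlaced} if
\[
s^1_1<s^2_1<s^3_1<s^1_2<s^2_2<s^3_2<\dots<s^1_k<s^2_k<s^3_k.
\]

\begin{lem}\label{amalg}
The coordinatewise union of three copies over $R$ is a condition. Suppose also that the nodes $s^a\in N^a$ are interlaced, correspond under the increasing bijections, and have no entries in $R$. Then the union remains a condition when $(s^1,s^2,s^3)$ is added to its set of triples.
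\end{lem}

\begin{proof}
The sets $N^a$ overlap exactly in their nodes with all entries in $R$, which we call root nodes. We must extend each witness $\varphi$ for some $p^a$ to a witness for the same requirement in the union. Let $\beta\in O(p^a)$ be the ordinal below which $\varphi$ is required to vanish.

\emph{Case 1: $\beta\in R$.} Copy $\varphi$ to the other two conditions along the increasing bijections. These fix $R$, so the extension is well defined. It vanishes below $\beta$ and has the required values of $\Sigma\varphi$. For the additional triple,
\[
\varphi_1(s^1)+\varphi_2(s^2)+\varphi_3(s^3)=\Sigma\varphi(s^a)=0,
\]
because $s^a_1\ne\beta$.

\emph{Case 2: $\beta\notin R$.} Then $R\subseteq\beta$, so $\varphi$ vanishes on the root nodes. If there is no additional triple, extend $\varphi$ by zero.

Otherwise let $k=|s^1|$, and let $j_b$ be the number of entries of $s^b$ below $\beta$. Interlacing gives $j_b\le j_a+1$. By \eqref{step},
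\[
|\varphi_a(s^a)|\le2^{-j_a}-2^{-k}.
\]
For $b\ne a$, let $\psi^b$ be a (P2) witness in $p^b$ for $(s^b,j_b,b)$ if $j_b<k$, and let $\psi^b=0$ if $j_b=k$. These profiles vanish below $\beta$ and have $\Sigma\psi^b\equiv0$. Moreover,
\[
\sum_{b\ne a}\psi^b_b(s^b)=\sum_{b\ne a}(2^{-j_b}-2^{-k})\ge2^{-j_a}-2\cdot2^{-k}\ge|\varphi_a(s^a)|-2^{-k}.
\]
So there is $t\in[-1,1]$ with
\[
\Bigl|\varphi_a(s^a)+t\sum_{b\ne a}\psi^b_b(s^b)\Bigr|\le2^{-k}.
\]
Extend $\varphi$ by $t\psi^b$ on $N^b$ for $b\ne a$. All three functions vanish on the root nodes, so this defines a profile, and it vanishes below $\beta$. It has the required values of $\Sigma\varphi$, since no node of $N^b$ with $b\ne a$ begins with $\beta$.
\end{proof}

By the $\Delta$-system lemma, every uncountable set of conditions contains three copies over some $R$. Hence $\PP$ is ccc. Let $G$ be generic, and let $(N_G,H_G)$ be the union of its conditions. By Lemma~\ref{dense}, $N_G$ contains all nodes.

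\subsection*{Large sets of nodes}
Let $A$ be a set of nodes of length $k$. A sequence of length $k$ is \emph{$A$-large} if it belongs to $A$. Recursively, a shorter sequence is \emph{$A$-large} if it has uncountably many $A$-large one-step extensions. Call $A$ \emph{large} if the empty sequence is $A$-large.

\begin{lem}\label{hit}
In $V[G]$, every large set contains the three nodes of a triple in $H_G$.
\end{lem}

\begin{proof}
Suppose that $p$ forces $\dot A$ to be a large set of nodes of length $k$. In $V$, let $A$ be the set of nodes $t$ for which some extension $p_t$ of $p$ forces $t\in\dot A$. Fix such conditions $p_t$, with $t$ a node of $p_t$. The condition $p$ forces $\dot A\subseteq A$, and largeness of $A$ is absolute because $\omega_1$ is preserved. So $A$ is large in $V$.

The \emph{type} of $t\in A$ is the image of $(p_t,t)$ under the increasing bijection of $O(p_t)$ onto a natural number. Let $M_0$ be a countable elementary submodel of a sufficiently large $H(\chi)$ containing $A$ and the map $t\mapsto p_t$. For $j=1,\dots,k$ choose $s_j\notin M_{j-1}$ such that $(s_1,\dots,s_j)$ is $A$-large. If $j<k$, choose next a countable elementary submodel $M_j$ containing $M_{j-1}$ and $s_j$. This gives $s\in A$. Put $\gamma_j=M_j\cap\omega_1$ for $j<k$, put $\gamma_k=\omega_1$, and let
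\[
R=O(p_s)\cap\gamma_0,\qquad B_j=O(p_s)\cap[\gamma_{j-1},\gamma_j)\quad(1\le j\le k).
\]
Thus $s_j\in B_j$.

Call a sequence $(C_1,\dots,C_k)$ of finite subsets of $\omega_1$ \emph{good} if some $t\in A$ of the same type as $s$ satisfies
\[
O(p_t)=R\cup C_1\cup\dots\cup C_k\qquad\text{and}\qquad t_j\in C_j\text{ for all }j.
\]
Call a shorter sequence \emph{good} if it has good one-step extensions by sets whose minima are unbounded in $\omega_1$. All parameters in this definition belong to $M_0$.

The sequence $(B_1,\dots,B_k)$ is good. Suppose that $j<k$ and $(B_1,\dots,B_{j+1})$ is good. The sequence $(B_1,\dots,B_j)$ belongs to $M_j$. If the minima of the sets extending it to a good sequence were bounded, they would have a bound in $M_j$. This is impossible because $\min B_{j+1}\ge\gamma_j$. So $(B_1,\dots,B_j)$ is good, and by downward induction the empty sequence is good.

We can therefore build three good sequences $(C^a_1,\dots,C^a_k)$, $a=1,2,3$, by extending them in turn, so that
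\[
R<C^1_1<C^2_1<C^3_1<C^1_2<\dots<C^3_k.
\]
Let $t^1,t^2,t^3\in A$ witness their goodness. Lemma~\ref{amalg} applies to the conditions $p_{t^a}$ and the nodes $t^a$. It gives an extension of $p$ forcing $(t^1,t^2,t^3)\in H_G\cap\dot A^3$. The lemma follows by density.
\end{proof}

\subsection*{The space}
Work in $V[G]$. Let $\Phi$ be the set of all profiles for $(N_G,H_G)$. Define $z_i^s\in\ell_\infty(\Phi)$ by $z_i^s(\varphi)=\varphi_i(s)$. Let $E_0$ be the closed span of these vectors. Put $E=E_0\oplus_\infty\mathbb R$ and $e=(0,1)$.

For each $\alpha<\omega_1$ there is $\varphi^\alpha\in\Phi$ such that $\Sigma\varphi^\alpha(s)=1/2$ when $s_1=\alpha$, and $\Sigma\varphi^\alpha(s)=0$ otherwise. Indeed, these equations together with \eqref{step} and \eqref{edge} define closed subsets of the compact space $([-1,1]^3)^{N_G}$. Any finitely many of these sets intersect, by (P1) and the directedness of $G$.

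In particular, the vectors $\sum_i z_i^{(\alpha)}$ are $1/2$-separated. So $\dens E=\omega_1$, and $\FBL[E]$ is $\sigma$-linked by Theorem~\ref{A}.

Suppose that $\FBL[E]^+=\bigcup_{m\ge1}\cF_m$ with every $\cF_m$ being $3$-linked. A \emph{branch} is a strictly increasing infinite sequence $\eta=(\eta_1,\eta_2,\dots)$ in $\omega_1$. By \eqref{step}, the limit $z_i^\eta=\lim_k z_i^{\eta|k}$ exists, and
\begin{equation}\label{tail}
\|z_i^\eta-z_i^{\eta|k}\|\le2^{-k}.
\end{equation}
Let $y_\eta\in E^*$ be evaluation at $\varphi^{\eta_1}$ on $E_0$, with $y_\eta(e)=1$. Then $\sum_i y_\eta(z_i^\eta)=1/2$. Choose $q(\eta)=(q_1,q_2,q_3)\in\mathbb Q^3$ with
\[
q_1+q_2+q_3=\tfrac12,\qquad\sum_i|y_\eta(z_i^\eta)-q_i|<\tfrac1{20}.
\]
For a sequence $v=(v_m)_{m\ge1}$ in $E_0$ with $\|v_m\|\le2^{-m}/20$, put
\[
f_{\eta,v}=\Bigl(\tfrac1{10}\delta_e-\sum_{i=1}^3|\delta_{z_i^\eta-q_ie}|-\sum_{m\ge1}|\delta_{v_m}|\Bigr)^+.
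\]
This function belongs to $\FBL[E]$ and is positive at $y_\eta$.

For each $\eta$ there is $m=m(\eta)$ such that every $u\in E_0$ with $\|u\|\le2^{-m}/20$ occurs as $v_m$ for some $v$ with $f_{\eta,v}\in\cF_m$. Otherwise, choosing a counterexample $v_m$ for each $m$ would give a function in no $\cF_m$. Consider the countably many sets
\[
A_{m,q}=\{\eta|(m+7):m(\eta)=m,\ q(\eta)=q\}.
\]

One of these sets is large. If none were, we could recursively choose a branch $\eta$ such that $\eta|j$ is not $A_{m,q}$-large for any $m,q$ with $j\le m+7$, since each step excludes only countably many ordinals. But for $m=m(\eta)$ and $q=q(\eta)$ we have $\eta|(m+7)\in A_{m,q}$.

Fix a large $A_{m,q}$, and put $k=m+7$. By Lemma~\ref{hit}, there are branches $\eta^1,\eta^2,\eta^3$ with these values of $m$ and $q$ such that $(\eta^1|k,\eta^2|k,\eta^3|k)\in H_G$. By \eqref{edge} and \eqref{tail}, the vector
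\[
u=z_1^{\eta^1}+z_2^{\eta^2}+z_3^{\eta^3}
\]
has norm at most $4\cdot2^{-k}\le2^{-m}/20$. So for $i=1,2,3$ we can choose $v^i$ with $v^i_m=u$ and $f_{\eta^i,v^i}\in\cF_m$.

Since $\cF_m$ is $3$-linked, these three functions are positive at a common $y\in E^*$. We may normalize so that $y(e)=1$. Then $|y(z_i^{\eta^i})-q_i|<1/10$ for each $i$, and $|y(u)|<1/10$. This gives
\[
\tfrac12=q_1+q_2+q_3<\tfrac4{10},
\]
a contradiction. Hence $\FBL[E]$ is not $\sigma$-$3$-linked. \qed

\end{document}
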